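# p-adic regulators of modular forms that are very ramified at p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be any prime. We prove that at each integer outside the critical strip, Kato's Euler system has non-zero localization at $p$ for all but $O(kp^{n/2})$ of the newforms of weight $k$, level $Np^n$ and given character. The implied constant depends only on $N$ and $p$. Hence, for almost all of these forms, Beilinson's element has non-zero $p$-adic regulator and Jannsen's conjecture holds at that integer. Nothing is assumed about the slope or the residual representation, and supercuspidal forms are included.

**Contents.** Introduction. Notations. I. Ranks of matrices over an Iwasawa algebra. II. Kato's Euler system in the modular tower.

## Introduction

This article concerns the non-vanishing of $p$-adic $L$-values of modular forms at integers where no complex value is interpolated. We let the component at $p$ of the form become more and more ramified, and use Iwasawa theory for $\mathrm{GL}_2(\mathbf Z_p)$ to show that vanishing is rare.

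Let $f=\sum a_nq^n$ be a newform of weight $k\ge2$, and let $\check f=\sum\bar a_nq^n$. At an integer $s\le0$, the function $L(f,s)$ has a simple zero. Its derivative is the complex regulator of an explicit motivic class ([1], [9]), and this regulator is non-zero because of the Euler product.

The conjectures of Schneider [18], Jannsen [11] and Perrin-Riou [15] lead one to expect that the $p$-adic regulator is non-zero too. Here no Euler product is available. For the Riemann zeta function, the corresponding question is whether $\zeta_p(3),\zeta_p(5),\dots$ are non-zero, which is open in general.

### 0.1. Kato's Euler system outside the critical strip

Fix an isomorphism $\overline{\mathbf Q}_p\cong\mathbf C$. Let $V(f)$ be the $p$-adic representation attached to $f$, with Hodge–Tate weights $0$ and $1-k$. Kato [12] constructs, for every $j\in\mathbf Z$, a class
$$z(f,j)\in H^1(\mathbf Z[1/p],V(f)(j)),$$
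well defined up to a non-zero scalar. We write $z_p(f,j)$ for its image in $H^1(\mathbf Q_p,V(f)(j))$.

If $1\le j\le k-1$, the dual exponential of $z_p(f,j)$ computes $L(\check f,k-j)$. If $j\ge k$, Gealy [9] relates $z(f,j)$ to Beilinson's element, so that $\exp^{-1}z_p(f,j)$ is a syntomic regulator.

Rodrigues Jacinto [16] showed that both kinds of quantities, for sufficiently ramified twists of $f$, are values of one analytic function, even when $f$ is supercuspidal at $p$. Thus $z_p(f,j)$ plays the role of a $p$-adic $L$-value for a form of any slope. Setting aside possible trivial zeros when $f$ is special at $p$, the expectation is the following.

**Conjecture 0.1.** *If $j\le0$ or $j\ge k$, then $z_p(f,j)\ne0$.*

For a fixed $f$, Kato's work and the Weierstrass preparation theorem give this for all but finitely many $j$, and for all sufficiently ramified cyclotomic twists. That argument does not locate the exceptions. In particular it says nothing about the basic case $k=j=2$ with trivial character, which is that of $K_2$ of the curves $X_0(M)$.

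### 0.2. Very ramified forms

Our main result is the following.

**Theorem 0.2** (Theorem II.1 and §II.5). *Let $p$ be a prime and let $N\ge1$ be prime to $p$. There is a constant $C=C(N,p)$ with the following property. Let $k\ge2$ and $n\ge2$, and let $j\le0$ or $j\ge k$. Let $\omega$ be a Dirichlet character of conductor dividing $Np^{\lceil n/2\rceil}$. Then*
$$\#\{f\text{ newform of weight }k,\text{ level }Np^n,\text{ character }\omega:\ z_p(f,j)=0\}\le C\,k\,p^{n/2}.$$

For comparison, if $\omega$ is trivial, $k$ is even and $n$ is large, the total number of newforms has order of magnitude $kp^n$.

**Corollary 0.3** (§II.5). *Let $k,n,\omega$ be as above and let $J\ge1$. With at most $(2J+1)Ckp^{n/2}$ exceptions, the newforms $f$ of weight $k$, level $Np^n$ and character $\omega$ satisfy the following for every integer $j\notin[1,k-1]$ with $|j|\le J$.*

1. *$H^2(\mathbf Z[1/p],V(f)(j))=0$.*
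2. *$H^1(\mathbf Z[1/p],V(f)(j))$ is a line, spanned by $z(f,j)$, and it injects into $H^1(\mathbf Q_p,V(f)(j))$.*
3. *If $j\ge k$, the regulator $\exp^{-1}z_p(f,j)\in\mathbf D_{\rm dR}(V(f)(j))$ is non-zero.*

**Remark 0.4.**

- Assertion 1 is Jannsen's conjecture at $j$, for twists of either sign. It is also the finiteness hypothesis under which Gealy [9] deduces the Tamagawa number conjecture from Kato's main conjecture. See [4] for recent work on the latter.
- All the forms counted have $a_p=0$.
- We do not prove Conjecture 0.1 itself. The theorem does not decide it for any given form, and we have not computed $C$. The corollary treats $o(p^{n/2})$ integers at a time, not all of them.

### 0.3. The proof

#### 0.3.1. An invariant of the central character

The Beilinson–Kato elements form a single class in the cohomology of the modular tower. This class can be specialized along any representation $R$ of an open subgroup of $\mathrm{GL}_2(\mathbf Z_p)$. The dimension spanned by the specializations is a difference of ranks of two fixed matrices over the Iwasawa algebra.

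For the representations that we need, such a rank equals $r\cdot\dim R$ up to a small error, and $r$ depends only on the action of the centre. It follows that the density of forms with $z_p(f,j)=0$ is controlled by a number that depends only on $\omega$ and $k-2j$.

#### 0.3.2. Moving into the critical strip

Replacing $(k,j)$ by $(k+2t,j+t)$ does not change $k-2j$. For large $t$, the new integer is critical and lies at distance at least $1$ from the centre. The complex $L$-value is then non-zero, so the controlling number is $0$. The error term gives the theorem.

#### 0.3.3. Earlier work

Our rank estimate is a version, uniform in the central character, of a theorem of Harris [10]; see also [2]. Its use for counting automorphic forms is due to Calegari and Emerton [3]. The description of Kato's classes as specializations of one measure is that of Colmez [5].

Nakamura [14] and Colmez–Wang [6] interpolate Kato's classes over deformation spaces, using the $p$-adic Langlands correspondence. We do not need that correspondence, which is why no prime and no residual representation is excluded.

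### 0.4. Plan of the article

Chapter I is purely algebraic and proves the rank estimate. Chapter II recalls Kato's results and carries out the two steps above.

## Notations

- We put $q=p$ if $p$ is odd, and $q=4$ if $p=2$.
- The coefficient field $L$ is a finite extension of $\mathbf Q_p$, enlarged when necessary. Dimensions are taken over $L$, and no constant depends on $L$.
- We put $\Gamma=\mathrm{Gal}(\mathbf Q(\mu_{p^\infty})/\mathbf Q)=\{\sigma_c: c\in\mathbf Z_p^\times\}$ and $\Lambda=L\otimes\mathbf Z_p[[\Gamma]]$. The Galois group acts on $\Lambda$ by the inverse of the tautological character, so that $H^i_{\rm Iw}(V)=H^i(V\otimes\Lambda)$.
- For $j\in\mathbf Z$, the ideal $\mathfrak p_j\subset\Lambda$ is the kernel of $\sigma_c\mapsto c^{-j}$. Thus $\Lambda/\mathfrak p_j=L(j)$.
- As in [12], cohomology over $\mathbf Z[1/p]$ is the étale cohomology of the direct image sheaf.
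- We put $K_m=\ker(\mathrm{GL}_2(\mathbf Z_p)\to\mathrm{GL}_2(\mathbf Z/p^m))$ and $H=\ker(\mathrm{SL}_2(\mathbf Z_p)\to\mathrm{SL}_2(\mathbf Z/q))$.
- We write $Z$ for the group of scalar matrices $1+q\mathbf Z_p$, and $z_0$ for a topological generator of $Z$. The group $G=ZH=Z\times H$ is open in $\mathrm{GL}_2(\mathbf Z_p)$ and contains $K_3$.

## I. Ranks of matrices over an Iwasawa algebra

### I.1. Main result

Let $\kappa:Z\to L^\times$ be a continuous character, and let $a,u,m\ge1$. A representation $R$ of $G$ is *of type $(\kappa,a,u,m)$* if
$$R=J_{\kappa,a}\otimes U\otimes E,$$
where:

- $J_{\kappa,a}=L[X]/(X-\kappa(z_0))^a$ is the representation of $Z$ on which $z_0$ acts by $X$;
- $U$ is a continuous representation of $H$ of dimension $u$;
- $E$ is a subrepresentation of the regular representation $L[H/H^{p^m}]$.

An $s\times s'$ matrix $A$ over $\mathbf Z_p[[G]]$ defines a linear map $R^{s'}\to R^s$. We denote its rank by $\mathrm{rk}_RA$.

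**Theorem I.1.** *Fix $A$ and $a$. There exist a constant $C$ and rational numbers $r(\kappa)$ such that, for all $\kappa,u,m$ and all $R$ of type $(\kappa,a,u,m)$,*
$$|\mathrm{rk}_RA-r(\kappa)\dim R|\le C\,u\,p^{2m}.$$

Two features will be used: $r(\kappa)$ is independent of $U$ and $E$, and $C$ is independent of $\kappa$.

### I.2. The kernel of an element

The groups $H$ and $G$ are uniform. We use the following facts [7, Ch. 7].

- The rings $\mathcal O_L[[H]]$ and $\mathbf Z_p[[G]]$ are Noetherian domains.
- Let $h_1,h_2,h_3$ be topological generators of $H$, and put $b_i=h_i-1$. Every $\lambda\in\mathcal O_L[[H]]$ has a unique expansion $\sum c_\alpha b^\alpha$, where $b^\alpha=b_1^{\alpha_1}b_2^{\alpha_2}b_3^{\alpha_3}$ and $c_\alpha\in\mathcal O_L$.
- Let $\mathbf F$ be the residue field of $L$. The graded ring of $\mathbf F[[H]]$ for its maximal ideal is $\mathbf F[X_1,X_2,X_3]$, where $X_i$ is the symbol of $b_i$.

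For $\lambda\ne0$, let $d(\lambda)$ be the least value of $|\alpha|=\alpha_1+\alpha_2+\alpha_3$ among the indices for which $v_p(c_\alpha)$ is minimal.

**Lemma I.2.** *The kernel of $\lambda\ne0$ on $U\otimes E$ has dimension at most $d(\lambda)\,u\,p^{2m}$.*

*Proof.* We may assume that $E$ is the regular representation and that the reduction $\bar\lambda\in\mathbf F[[H]]$ is non-zero. Choose a stable lattice in $U$. Reduction modulo the maximal ideal can only increase the dimension of the kernel. Since $H$ is pro-$p$, the reduction of the lattice is a successive extension of $u$ trivial representations. So it suffices to bound the cokernel of $\bar\lambda$ on $\mathbf F[H/H^{p^m}]$ by $d(\lambda)p^{2m}$.

This cokernel is the quotient of $\mathbf F[[H]]$ by a right ideal that contains $\bar\lambda$ and the elements $b_i^{p^m}=h_i^{p^m}-1$. Its graded module is therefore a quotient of
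$$\mathbf F[X_1,X_2,X_3]/(X_1^{p^m},X_2^{p^m},X_3^{p^m},\mathrm{gr}\,\bar\lambda).$$
Let $X^\alpha$ be the leading monomial of $\mathrm{gr}\,\bar\lambda$ in the lexicographic order, so that $|\alpha|=d(\lambda)$. The quotient is spanned by the monomials that have all exponents less than $p^m$ and are not divisible by $X^\alpha$. There are at most $|\alpha|p^{2m}$ of them. ∎

For $\lambda\in\mathbf Z_p[[G]]$, let $\lambda_\kappa\in\mathcal O_L[[H]]$ be the element obtained by applying $\kappa$ to $Z$.

**Lemma I.3.** *Let $\lambda\ne0$. Then $\lambda_\kappa=0$ for only finitely many $\kappa$, and $d(\lambda_\kappa)$ is bounded as $\kappa$ runs through the others.*

*Proof.* Write $\lambda=\sum c_\alpha b^\alpha$ with $c_\alpha\in\mathbf Z_p[[Z]]$. The first assertion follows from Weierstrass preparation.

The ring $\mathbf Z_p[[Z]]$ is Noetherian. So for some $d$, the ideal generated by all the $c_\alpha$ is generated by those with $|\alpha|\le d$. For every $\kappa$, the minimum of $v_p(\kappa(c_\alpha))$ is then attained at an index with $|\alpha|\le d$. ∎

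### I.3. Passage to matrices

**Lemma I.4.** *Let $\Omega$ be a Noetherian domain and $A$ an $s\times s'$ matrix over $\Omega$. There exist an integer $r$ and a non-zero $\lambda\in\Omega$ such that*
$$|\mathrm{rk}_RA-r\dim R|\le(s+s')\dim\ker(\lambda\mid R)$$
*for every finite-dimensional $L$-vector space $R$ with an $L$-linear action of $\Omega$.*

*Proof.* Let $r$ be the rank of $A$ over the skew field of fractions of $\Omega$. Clearing denominators, we find non-zero $\lambda_1,\dots,\lambda_4\in\Omega$ and matrices over $\Omega$ with
$$PAQ=\lambda_1\lambda_2\,1_r,\qquad \lambda_3A\lambda_4=P'Q',$$
where $P'$ has $r$ columns.

Put $\lambda=\lambda_1\lambda_2\lambda_3\lambda_4$ and $\nu=\dim\ker(\lambda\mid R)$. Each of $\lambda_1\lambda_2$, $\lambda_3$ and $\lambda_4$ has kernel of dimension at most $\nu$ on $R$. The first identity gives $\mathrm{rk}_RA\ge r(\dim R-\nu)$. The second gives $\mathrm{rk}_RA\le r\dim R+(s+s')\nu$. ∎

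*Proof of Theorem I.1.* Apply Lemma I.4 with $\Omega=\mathbf Z_p[[G]]$.

Suppose first that $\lambda_\kappa\ne0$. The representation $R$ has a filtration with $a$ graded pieces $U\otimes E$, on each of which $\lambda$ acts by $\lambda_\kappa$. Lemmas I.2 and I.3 give the estimate, with $r(\kappa)=r$ and a constant independent of $\kappa$.

Finitely many $\kappa$ remain. For each of them, use the basis $1,X,\dots,X^{a-1}$ of $J_{\kappa,a}$. Then $A$ acts through a fixed $as\times as'$ matrix over $\mathcal O_L[[H]]$, applied to $U\otimes E$. Lemmas I.4 and I.2, applied to this matrix, give the estimate with some $r(\kappa)$ and some constant. Take $C$ to be the largest of these finitely many constants. ∎

## II. Kato's Euler system in the modular tower

Fix $N$ prime to $p$. Throughout, $m\ge3$ and $M=Np^m$. For a newform $f$, let $d_M(f)$ be the dimension of the space of vectors in its finite adelic representation that are fixed by the principal congruence subgroup of level $M$.

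Unless otherwise stated, the constants implied by $O(\,\cdot\,)$ depend only on $N$ and $p$.

**Theorem II.1.** *Let $k\ge2$, let $j\le0$ or $j\ge k$, and let $\omega$ be a Dirichlet character. Then*
$$\sum_{z_p(f,j)=0}d_M(f)=O(kp^{2m}),$$
*where $f$ runs through the newforms of weight $k$ and character $\omega$.*

### II.1. Notations and complements

#### II.1.1. Modular curves

Let $Y(M)/\mathbf Q$ be the open modular curve of full level $M$. Let $\mathscr H$ be the relative $H^1$ of its universal elliptic curve, so that $\wedge^2\mathscr H=L(-1)$. There is a decomposition
$$V_k(M):=H^1(Y(M)_{\overline{\mathbf Q}},\mathrm{Sym}^{k-2}\mathscr H)=V^{\rm Eis}\oplus\bigoplus_fV(f)\otimes\Pi_f,\qquad\dim\Pi_f=d_M(f).$$
It is compatible with the Betti and de Rham realizations. On the summand indexed by $f$, the group $\mathrm{GL}_2(\mathbf Z/M)$ acts through $\Pi_f$.

The group $Z$ acts on $\Pi_f$ by a finite order character that is determined by the character of $f$. For a character $\psi$ of $Z/(Z\cap K_m)$, a subscript $\psi$ denotes the $\psi$-eigenspace, and $\sum_f^\psi$ denotes a sum over the forms occurring in $V_k(M)_\psi$.

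The space $V^{\rm Eis}$ embeds in the boundary cohomology, which has one line for each geometric cusp. There are $O(p^{3m})$ cusps, and $Z/(Z\cap K_m)$ permutes them freely. Hence
$$\dim V^{\rm Eis}_\psi=O(p^{2m}).\tag{1}$$

For $1\le i\le k-1$, let $\delta_i\in V_k(M)$ be Kato's class $\delta_{M,M}(k,i)$ [12, §4]. It is Poincaré dual to the path $(0,\infty)$ with a monomial coefficient. The translates of the $\delta_i$ by $\mathrm{GL}_2(\mathbf Z/M)$ are the Manin symbols, so they span $V_k(M)$ [13, §1].

#### II.1.2. Kato's results

Fix an integer $c>1$ prime to $6Np$, and put $t_1=\mathrm{diag}(c,1)$ and $t_2=\mathrm{diag}(1,c)$. We use the following statements from [12].

**(K1)** (Theorems 12.4 and 12.5(1).) The $\Lambda$-module $\mathbf H^1(f)=H^1_{\rm Iw}(\mathbf Z[1/p],V(f))$ is free of rank one. There is a linear map $V(f)\to\mathbf H^1(f)$, $\gamma\mapsto\mathbf z_\gamma$, with $\mathbf z_{\iota\gamma}=-\sigma_{-1}\mathbf z_\gamma$, where $\iota$ is complex conjugation.

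Let $\gamma$ be a rational Betti class, $1\le j\le k-1$, and $\eta$ a finite order character of $\Gamma$. Put $\pm=(-1)^{j-1}\eta(-1)$. The $\eta$-component of the dual exponential of the $j$-th twist of $\mathbf z_\gamma$ is the multiple of $f$ whose period of sign $\pm$ is
$$(2\pi i)^{j-1}L_{\{p\}}(\check f,\eta,k-j)\,\gamma^\pm .$$
The subscript indicates the Euler factors that are omitted.

We fix $\gamma$ with $\gamma^+\neq0$ and $\gamma^-\ne0$, and put $\mathbf z_f=\mathbf z_\gamma$. By definition, $z(f,j)$ is the specialization of $\mathbf z_f$ at $\mathfrak p_j$. After localization at $\mathfrak p_j$, every $\mathbf z_{\gamma'}$ is a scalar multiple of $\mathbf z_f$.

**(K2)** (Proposition 2.3 and §8.4.) The elements ${}_{c,c}z_{Np^n,Np^n}\in K_2(Y(Np^n))$ are norm compatible. Their étale Chern classes define
$$\mathbf z\in\varprojlim_nH^2(Y(Np^n),\mathbf Z/p^n(2)).$$
Multiply $\mathbf z$ by the $i$-th monomial of degree $k-2$ in the tautological basis, and by the appropriate power of the Weil pairing. Push forward to the curves $Y(M)\otimes\mathbf Q(\mu_{p^n})$. This gives classes $\mathbf z_i\in H^1_{\rm Iw}(\mathbf Z[1/p],V_k(M))$, for $1\le i\le k-1$.

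**(K3)** (Theorems 9.5 and 4.6, with $r=k-1$ and $r'=i$.) At each level $Mp^n$, consider the class so obtained in $H^1(\mathbf Q_p,V_k(Mp^n)(1))$. Its dual exponential is a modular form whose period of sign $+$ is the value at $s=k-1$ of
$$\sum_{(b,Np)=1}\mathbf T_b\,b^{-s}\cdot\big((c^2-c^{k-i}t_1^*)(c^2-c^it_2^*)\,\delta_i\big)^+ .$$
Here $\mathbf T_b=T'(b)\,\mathrm{diag}(1/b,1)^*$ is the spherical Hecke operator that acts by $\bar a_b$ on $V(f)\otimes\Pi_f$.

**(K4)** (Theorem 12.5(3).) Suppose that $H^2(\mathbf Q_p,V(f)(j))=0$. Then the length at $\mathfrak p_j$ of $H^2_{\rm Iw}(\mathbf Z[1/p],V(f))$ is at most that of $\mathbf H^1(f)/\Lambda\mathbf z_f$.

### II.2. Zeta elements at full level

Let $P_\ell(\check f,X)$ be the Euler polynomial of $\check f$ at $\ell$. Put
$$P_f=\prod_{\ell\mid N}P_\ell(\check f,\ell^{-k}\sigma_\ell^{-1}),\qquad A_i=(c^2-c^{k+1-i}\sigma_ct_1^*)(c^2-c^{i+1}\sigma_ct_2^*).$$
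Define
$$\Theta:V_k(M)\otimes\Lambda\longrightarrow\bigoplus_f\mathbf H^1(f)\otimes\Pi_f$$
to be the $\Lambda$-linear map that is zero on $V^{\rm Eis}$ and sends $\gamma\otimes v\in V(f)\otimes\Pi_f$ to $P_f\mathbf z_\gamma\otimes v$. It commutes with $\mathrm{GL}_2(\mathbf Z/M)$.

The next statement is the analogue at full level of [12, Lemma 13.10], and the proof is Kato's.

**Proposition II.2.** *The cuspidal part of $\mathbf z_i$ is $\Theta(A_i\delta_i)$.*

*Proof.* Apply a linear form on $\Pi_f$ to both classes. This gives two elements of $\mathbf H^1(f)$.

Push (K3) forward along $Y(Mp^n)\to Y(M)\otimes\mathbf Q(\mu_{p^n})$. The class $\delta_i$ goes to $\delta_i$, placed on the component defined by $e^{2\pi i/p^n}$. The operators $t_1^*$, $t_2^*$, $\mathbf T_b$ become $t_1^*\otimes\sigma_c$, $t_2^*\otimes\sigma_c$, $\mathbf T_b\otimes\sigma_b^{-1}$.

On the $(f,\eta)$-component, the Dirichlet series in (K3) thus becomes $L_{\{Np\}}(\check f,\eta,k-1)$. This is the product of $L_{\{p\}}(\check f,\eta,k-1)$ and the specialization of $P_f$. The two other factors in (K3) become the specialization of $A_i$. By (K1) with $j=1$, our two elements have the same dual exponential at every $\eta$.

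The value $L_{\{p\}}(\check f,\eta,k-1)$ is non-zero for all but finitely many $\eta$, by theorems of Jacquet–Shalika and Rohrlich [12, Theorem 13.5]. For these $\eta$, the dual exponential is injective on the one-dimensional fibre of $\mathbf H^1(f)$. The difference of the two elements therefore has infinitely many zeros on each component of $\mathrm{Spec}\,\Lambda$, so it is zero. ∎

### II.3. Interpolation

#### II.3.1. The defect

From now on we assume $|2j-k|\ge2$. This holds whenever $j\le0$ or $j\ge k$.

The element $P_f$ can vanish at $\mathfrak p_j$, for instance when $k=j=2$. To see past this zero we work over a thickening. Put
$$a=1+\#\{\ell:\ \ell\mid N\},\qquad B=\Lambda/\mathfrak p_j^a .$$
Let $e_f$ be the order of vanishing of $P_f$ at $\mathfrak p_j$. Let $l_f$ be the dimension of the $B$-submodule of $H^1(\mathbf Q_p,V(f)\otimes B)$ generated by $P_f\mathbf z_f$.

**Lemma II.3.**

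1. *We have $e_f=\sum_{\ell\mid N}\dim H^2(\mathbf Q_\ell,V(f)(j))$, and $e_f<a$.*
2. *We have $l_f\le a-e_f$, with strict inequality if $z_p(f,j)=0$.*
3. *If $z_p(f,j)\ne0$ and $H^0(\mathbf Q_p,V(f)(j))=0$, then $l_f=a-e_f$.*

*Proof.* The inverse roots of $P_\ell(\check f,X)$ have absolute value $\ell^{(k-1)/2}$, with one exception. If the local component at $\ell$ is an unramified twist of the Steinberg representation, there is a single inverse root, of absolute value $\ell^{(k-2)/2}$.

Since $|2j-k|\ge2$, the polynomial can vanish at $\ell^{j-k}$ only in that exceptional case, and the zero is then simple. By local-global compatibility, it vanishes exactly when $V(\check f)(k-j)=V(f)^*(1-j)$ has a non-zero vector fixed by the decomposition group at $\ell$. Local duality now gives 1.

The inequality in 2 is clear. If $z_p(f,j)=0$, the localization of $\mathbf z_f$ at $p$ lies in $\mathfrak p_jH^1_{\rm Iw}(\mathbf Q_p,V(f))$. So $P_f\mathbf z_f$ is divisible by $\mathfrak p_j^{e_f+1}$, and the inequality is strict.

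In 3, the vanishing of $H^0$ implies that $H^1(\mathbf Q_p,V(f)\otimes\mathfrak p_j^{a-1}B)$ injects into $H^1(\mathbf Q_p,V(f)\otimes B)$. Hence $\mathfrak p_j^{a-1}\mathbf z_f\ne0$ in the latter, and $\mathbf z_f$ generates a free $B$-module. ∎

Define the *defect*
$$D(k,j,\psi,m)=\sum\nolimits_f^\psi d_M(f)\,(a-e_f-l_f).$$
Its terms are non-negative. A form with $z_p(f,j)=0$ contributes at least $d_M(f)$.

**Proposition II.4.** *There is a number $\rho(\psi,k-2j)$, depending only on $N$, $p$, $\psi$ and $k-2j$, such that*
$$D(k,j,\psi,m)=\rho(\psi,k-2j)\,(k-1)\,[G:ZK_m]+O(kp^{2m}).$$

The proof occupies the rest of §II.3. We show that each of the three sums
$$\sum\nolimits_f^\psi d_M(f),\qquad \sum\nolimits_f^\psi d_M(f)e_f,\qquad \sum\nolimits_f^\psi d_M(f)l_f$$
has the stated form.

#### II.3.2. Local systems

Let $Y$ be the quotient of the tower $Y(Np^\infty)$ by $G$. It is a smooth affine curve over $\mathbf Q$, and the tower is a $G$-torsor over it. Each geometric component of $Y$ has monodromy group $H$. A continuous representation $R$ of $G$ defines a local system $\mathscr F_R$ on $Y$.

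Both $\mathscr H$ and the Galois module $B(-2)$ come from representations of $G$. For $B(-2)$, the action is through the determinant, by the Weil pairing. Let $R$ be the tensor product of:

- the representation defining $\mathrm{Sym}^{k-2}\mathscr H$;
- the representation defining $B(-2)$;
- the $Z$-eigenspace $E$ of $L[G/K_m]$ that corresponds to $\psi$.

Put $R_1=R/\mathfrak p_jR$. Then $\dim R_1=(k-1)[G:ZK_m]$ and $\dim R=a\dim R_1$. By Shapiro's lemma,
$$H^1(Y_{\overline{\mathbf Q}},\mathscr F_R(2))=V_k(M)_\psi\otimes B,\qquad H^1(Y_{\overline{\mathbf Q}},\mathscr F_{R_1}(2))=V_k(M)_\psi(j).\tag{2}$$

As a representation of $H$, the space $E$ is cyclic and trivial on $H^{p^m}$. It is therefore a summand of $L[H/H^{p^m}]$. In particular, the geometric $H^0$ of $\mathscr F_R$ and of $\mathscr F_{R_1}$ has dimension $O(k)$.

The group $H$ acts trivially on $B(-2)$, and $z_0$ acts on it by a single Jordan block. Hence $R$ and $R_1$ have types $(\kappa,a,k-1,m)$ and $(\kappa,1,k-1,m)$ for some character $\kappa$.

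Suppose that $z_0$ acts on the representation defining $\mathscr H$ by the scalar $w$. Then it acts on the one defining $L(1)$ by $w^{-2}$. Its eigenvalue on the product of the first two factors of $R$ is therefore $w^{k-2j+2}$. Thus
$$\kappa\text{ depends only on }\psi\text{ and }k-2j.\tag{3}$$

For a prime $v\mid Np$, the complex
$$C_v=R\Gamma(Y_{\mathbf Q_v},\mathscr F_{\mathbf Z_p[[G]]}(2))$$
is represented by a bounded complex of finite free $\mathbf Z_p[[G]]$-modules. Its tensor product with any of our representations $R$ computes $R\Gamma(Y_{\mathbf Q_v},\mathscr F_R(2))$.

This is [8, Proposition 1.6.5], applied to the fundamental groups of the components of $Y_{\mathbf Q_v}$. These components are $K(\pi,1)$ spaces. Their fundamental groups have finite $p$-cohomological dimension, and finite cohomology with finite $p$-primary coefficients.

We fix these complexes once and for all. They depend only on $N$ and $p$.

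#### II.3.3. The first two sums

The Euler characteristic formula, together with (1) and (2), gives
$$2\sum\nolimits_f^\psi d_M(f)=-\chi(Y_{\overline{\mathbf Q}})\dim R_1+O(kp^{2m}).$$

Since $Y$ is an affine curve, $H^3(Y_{\mathbf Q_\ell},\mathscr F_{R_1}(2))=H^2(\mathbf Q_\ell,V_k(M)_\psi(j))$. By (1) and Lemma II.3,
$$\sum\nolimits_f^\psi d_M(f)e_f=\sum_{\ell\mid N}\dim H^3(C_\ell\otimes R_1)+O(p^{2m}).$$
Each dimension on the right is a fixed multiple of $\dim R_1$, minus the ranks on $R_1$ of two differentials of $C_\ell$. By Theorem I.1 and (3), it has the required form.

#### II.3.4. The third sum

The group $\widetilde G=\mathrm{GL}_2(\mathbf Z/N)\times\mathrm{GL}_2(\mathbf Z_p)$ acts on
$$H^2(C_p)=\varprojlim_nH^2(Y(Np^n)_{\mathbf Q_p},\mathbf Z/p^n(2)).$$
Since $G$ has finite index in $\widetilde G$, the $\mathbf Z_p[[G]]$-module spanned by the $\widetilde G$-translates of $\mathbf z$ is generated by finitely many of them. Represent these by cocycles $y_1,\dots,y_s\in C_p^2$.

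Let $I_R\subset H^2(C_p\otimes R)$ be the span of the classes $y_b\otimes x$, for $1\le b\le s$ and $x\in R$. If $d^1:C_p^1\to C_p^2$ is the differential, then
$$\dim I_R=\mathrm{rk}_R(d^1\mid y_1\mid\dots\mid y_s)-\mathrm{rk}_R\,d^1 .$$
By Theorem I.1 and (3), $\dim I_R$ has the required form. The following lemma therefore completes the proof of Proposition II.4.

**Lemma II.5.** *We have $\dim I_R=\sum_f^\psi d_M(f)\,l_f+O(kp^{2m})$.*

*Proof.* Consider the maps
$$H^2(Y_{\mathbf Q_p},\mathscr F_R(2))\to H^1(\mathbf Q_p,V_k(M)_\psi\otimes B)\to\bigoplus\nolimits_f^\psi H^1(\mathbf Q_p,V(f)\otimes B)\otimes\Pi_f .$$
The first comes from the Hochschild–Serre spectral sequence. Its kernel is a quotient of the $H^2(\mathbf Q_p,-)$ of the geometric $H^0$, so it has dimension $O(k)$. The kernel of the second has dimension $O(p^{2m})$, by (1). We may therefore replace $I_R$ by its image $I'$ in the last space.

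The local system $\mathrm{Sym}^{k-2}\mathscr H\otimes B$ is $\widetilde G$-equivariant. Hence specializing a translate $g^*\mathbf z$ at a vector gives the translate by $g$ of the specialization of $\mathbf z$ at another vector. By (K2), $I'$ is the $B[\mathrm{GL}_2(\mathbf Z/M)]$-module generated by the images of the $\mathbf z_i$.

Let $\Theta_B$ be the map induced by $\Theta$ and localization at $p$ on $V_k(M)_\psi\otimes B$. Let $S\subset V_k(M)_\psi\otimes B$ be the $B[\mathrm{GL}_2(\mathbf Z/M)]$-module generated by the $\psi$-components of the $A_i\delta_i$. Proposition II.2 gives $I'=\Theta_B(S)$. By the definition of $l_f$, the full image of $\Theta_B$ has dimension $\sum_f^\psi d_M(f)l_f$. It remains to show that $S$ has codimension $O(kp^{2m})$.

The $\psi$-components of the $\delta_i$ generate $V_k(M)_\psi\otimes B$ over $F=B[\mathrm{GL}_2(\mathbf Z/M)]_\psi$. So the codimension of $S$ is at most the sum, over the $k-1$ values of $i$, of the dimension of the cokernel of multiplication by $A_i$ on $F$.

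Modulo $\mathfrak p_j$, each of the two factors of $A_i$ has the form $\alpha-\beta t$, with $\alpha,\beta\in L^\times$ and $t\in\{t_1,t_2\}$. The space $F/\mathfrak p_jF$ is a sum of $O(p^{3m})$ lines, indexed by the cosets of the image of $Z$. Multiplication by $t$ permutes these lines in cycles. Each cycle has length at least the order of $c$ modulo $p^m$, which is $\gg p^m$. So there are $O(p^{2m})$ cycles.

On the span of one cycle, the kernel of $\alpha-\beta t$ has dimension at most $1$. Filtering $F$ by the powers of $\mathfrak p_j$, we find that the cokernel of $A_i$ has dimension $O(p^{2m})$. ∎

### II.4. The critical strip

**Proposition II.6.** *If $|2j-k|\ge2$, then $\rho(\psi,k-2j)=0$.*

*Proof.* Replace $(k,j)$ by $(k+2t,j+t)$ with $t$ large. This does not change $\rho$, and we may then assume $1\le j\le k-2$. We now fix $k$, $j$ and $\psi$, and let $m$ tend to infinity.

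The Hodge–Tate weights $j$ and $j+1-k$ of $V(f)(j)$ are non-zero, so $H^0(\mathbf Q_p,V(f)(j))=0$.

The integer $s=k-j$ is critical, and $|s-k/2|\ge1$. If $s>k/2$, then $L(\check f,s)\neq0$ because the Euler product converges absolutely. If $s<k/2$, the same conclusion follows from the functional equation.

As in Lemma II.3, the Euler polynomial at $p$ can vanish at $p^{-s}$ only if the local component at $p$ is an unramified twist of the Steinberg representation. For every other $f$, (K1) gives $z_p(f,j)\ne0$. By Lemma II.3, such an $f$ contributes nothing to the defect.

The remaining forms have weight $k$ and level dividing $N^2p$, so their number is bounded independently of $m$. The Steinberg representation has a space of $K_m$-fixed vectors of dimension $p^m+p^{m-1}-1$. Hence $D(k,j,\psi,m)=O_k(p^m)$.

Since $[G:ZK_m]\asymp p^{3m}$, Proposition II.4 forces $\rho(\psi,k-2j)=0$. ∎

*Proof of Theorem II.1.* All the forms of character $\omega$ with $d_M(f)\ne0$ occur in $V_k(M)_\psi$ for the same $\psi$. By Lemma II.3, the sum in the theorem is at most $D(k,j,\psi,m)$. By Propositions II.4 and II.6, this is $O(kp^{2m})$. ∎

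### II.5. Newforms of level $Np^n$

*Proof of Theorem 0.2.* Put $m=\max(3,\lceil n/2\rceil)$. Let $\pi_p$ be the local component at $p$ of one of the forms in the theorem, and let $v$ be its new vector. The vector $v'=\mathrm{diag}(p^m,1)v$ is fixed by $K_m$, because $2m\ge n$ and the central character is trivial on $1+p^m\mathbf Z_p$.

Use the Kirillov model for an unramified additive character. There $v$ is non-zero at every point of $\mathbf Z_p^\times$, so $v'$ is non-zero at every point of $p^{-m}\mathbf Z_p^\times$. Thus $v'$ has non-zero components for $(p-1)p^{m-1}$ distinct characters of the upper unipotent subgroup of $\mathrm{GL}_2(\mathbf Z_p)$.

These components are all fixed by the normal subgroup $K_m$. Therefore $d_M(f)\ge(p-1)p^{m-1}$. By Theorem II.1, the number of forms with $z_p(f,j)=0$ is $O(kp^m)=O(kp^{n/2})$. ∎

*Proof of Corollary 0.3.* By Theorem 0.2, after discarding at most $(2J+1)Ckp^{n/2}$ forms, we have $z_p(f,j)\ne0$ for all the integers $j$ considered.

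The exponent of $p$ in the level exceeds both $1$ and its exponent in the conductor of $\omega$, so $a_p=0$. By Saito's theorem [17], $\mathbf D_{\rm cris}$ vanishes on every Tate twist of $V(f)$ and of its dual. In particular $H^2(\mathbf Q_p,V(f)(j))=0$.

Since $z(f,j)\ne0$, the class $\mathbf z_f$ generates $\mathbf H^1(f)$ at $\mathfrak p_j$. By (K4), the module $H^2_{\rm Iw}(\mathbf Z[1/p],V(f))$ vanishes at $\mathfrak p_j$. The long exact sequence for multiplication by a generator of $\mathfrak p_j$ then gives
$$H^2(\mathbf Z[1/p],V(f)(j))=0,\qquad H^1(\mathbf Z[1/p],V(f)(j))=\mathbf H^1(f)/\mathfrak p_j=L\cdot z(f,j).$$
As $z_p(f,j)\neq0$, this proves 1 and 2.

If $j\ge k$, then $\mathrm{Fil}^0\mathbf D_{\rm dR}(V(f)(j))=0$. The Bloch–Kato exponential is injective because $\mathbf D_{\rm cris}$ vanishes, and its source and target both have dimension $2$. It is therefore an isomorphism, which proves 3. ∎
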